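\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{On a class of singular $N$-body problems with infinitely many scattering solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \noindent\textbf{Abstract:}
We look for collision-free solutions of the $N$-body problem in $\R^d$,
$$\ddot q=\nabla U(q)\,,\quad -\infty<t<\infty\,,$$
with prescribed asymptotic velocities at both ends. Let $d\ge3$, let the masses be arbitrary, and let the pair potentials be attractive and of Strong-Force type, possibly with a Newtonian tail. Then every incoming velocity is joined by infinitely many solutions to each outgoing velocity in an open set of full measure. This answers Montgomery's density question for such potentials. For the weak potentials $1/r^\alpha$ with $\alpha<2$ close to $2$, we prove that in the plane all pairs of velocities of equal energy occur, and we obtain a partial analogue in space.\\[0.15cm]

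\noindent\textbf{R\'esum\'e:}
Pour le probl\`eme des $N$ corps dans $\R^d$, $d\ge3$, avec des masses quelconques et un potentiel de force forte, toute vitesse entrante est reli\'ee \`a presque toute vitesse sortante de m\^eme \'energie par une infinit\'e de solutions sans collision. Nous traitons aussi les potentiels $1/r^\alpha$ pour $\alpha<2$ proche de $2$.}

\section*{Introduction}
Two bodies that approach each other from infinity under Newtonian attraction can leave in almost any direction. Much less is known about the outcome of an encounter of three or more bodies. We refer to Montgomery's book \cite{Mon}, in which this is the last of four open questions, for the background.

Let $N\ge2$, $d\ge2$ and $m_1,\dots,m_N>0$. On
$$E=\Big\{q\in(\R^d)^N \ \Big|\ \sum m_iq_i=0\Big\}$$
we use the inner product $\langle q,p\rangle=\sum m_i\,q_i\cdot p_i$ and its norm $\|\cdot\|$. Write $q_{ij}=q_i-q_j$. Let $X\subset E$ be the set where all $q_{ij}\ne0$ $(i\neq j)$, and let $S^*$ be the set of unit vectors in $X$. We study the singular second-order system
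$$\ddot q=\nabla U(q)\,,\qquad U(q)=\sum_{i<j}V_{ij}(|q_{ij}|)\,.\leqno(NB)$$
A {\it bi-hyperbolic solution from $a\in X$ to $b\in X$} is a solution $q:\R\to X$ with
$$\dot q(t)\to a\ \mbox{ as }t\to-\infty\,,\qquad \dot q(t)\to b\ \mbox{ as }t\to+\infty\,.$$
Conservation of energy forces $\|a\|=\|b\|$. After a change of time scale we may take $a,b\in S^*$, and from now on all solutions satisfy $\|\dot q\|^2=1+2U(q)$. Montgomery asked which pairs $(a,b)$ occur (see \cite[Question 2]{MV1}) and, in particular, whether for fixed $a$ the possible $b$ are dense \cite{Mon}.

In Sections 1 and 2 we assume that, for some $\kappa\in(0,1]$ and all $i<j$:
\begin{itemize}
\item[$(H_1)$] $V_{ij}\in C^2(0,\infty)$ and $0<\kappa V_{ij}(x)\le -xV_{ij}'(x)$;
\item[$(H_2)$] $V_{ij}(x)\ge\kappa x^{-2}$ for $0<x\le1$;
\item[$(H_3)$] $V_{ij}(x)=\mu_{ij}/x+O(x^{-1-\kappa})$ as $x\to\infty$, with $\mu_{ij}\ge0$.
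\end{itemize}
Thus the forces are attractive, and $(H_2)$ is a form of Gordon's {\it Strong-Force} condition \cite{Go}. Examples are $m_im_jx^{-\alpha}$ with $\alpha\ge2$, and the Manev and Schwarzschild potentials $m_im_j(x^{-1}+\epsilon x^{-2})$ and $m_im_j(x^{-1}+\epsilon x^{-3})$ with any $\epsilon>0$.

When only one end is prescribed, the problem is well understood. Maderna and Venturelli \cite{MV2} found Newtonian motions with any initial configuration and any final velocity in $X$, and Polimeni and Terracini \cite{PT} recovered them from a renormalized action. For two ends, Duignan, Moeckel, Montgomery and Yu \cite{DMMY} showed that for generic $a$ the set of possible $b$ has nonempty interior; see also \cite{MV3}. Scattering solutions have been studied in the spatial $N$-centre problem \cite{BBD,BDT}, in restricted problems \cite{CY,Yu} and in the isosceles problem \cite{Moe}.

The closest work is that of Lie and Yu \cite{LY}. They treat the {\it planar} $N$-body problem with homogeneous Strong-Force potentials by means of braid constraints, and they note that the problem remains largely open for weak forces. For $d\ge3$ the space $X$ is simply connected, so no such constraints are available.

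Our starting point is the paper of Costa and Tehrani \cite{CT} on homoclinic solutions of singular systems. They use the infinite Lusternik--Schnirelmann category of the loop space of the complement of the singularity, and compare it with the finite category of the set along which compactness is lost. In their case that set consists of translates of finitely many solutions. Here compactness is lost along paths on which the bodies interact only in separate subclusters. These paths carry infinite category themselves, so the comparison must be refined. We cover them by finitely many sets whose cohomology grows at a smaller rate than that of the loop space of $X$, and then use cup products. Comparisons of this kind between a loop space and its part at infinity go back to Bahri and Rabinowitz \cite{BR} in the periodic problem.

To describe the pairs that we exclude, let $\Pi_q$ be the orthogonal projection onto $L(q)=\{p\in E\mid p_i=p_j\mbox{ whenever }q_i=q_j\}$. Call $Q:\R\to E$ a {\it billiard trajectory} if
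\begin{itemize}
\item[$(B_1)$] $Q$ is $1$-Lipschitz and $\|Q(t)\|^2=\rho^2+(t-t_*)^2$ for some $\rho\ge0$, $t_*\in\R$;
\item[$(B_2)$] for each $t_0$, the map $t\mapsto\Pi_{Q(t_0)}Q(t)$ is affine near $t_0$.
\end{itemize}
These are motions of free point masses with elastic collisions, as in the point billiards of F\'ejoz, Knauf and Montgomery \cite{FKM}. Let $\EE$ be the set of $(a,b)\in S^*\times S^*$ for which some billiard trajectory with $\rho>0$ satisfies $Q(t)/t\to a$ as $t\to-\infty$ and $Q(t)/t\to b$ as $t\to+\infty$. This set does not depend on the potential. We shall see that it is closed and that $\{b\mid(a,b)\in\EE\}$ has measure zero for {\it every} $a$.

In Section 1 we find a bi-hyperbolic solution for $d\ge3$ and each $(a,b)\notin\EE$. As in \cite{BBD,BDT}, it is a limit of minimax solutions with distant endpoints. In Section 2 we show that there are infinitely many. In Section 3 we turn to $V_{ij}=m_im_jx^{-\alpha}$ with $\alpha<2$. For $d=2$ we prove that {\it all} pairs in $S^*\times S^*$ occur once $\alpha$ exceeds a number $\alpha_0<2$ depending only on the masses. For $d\ge3$ our $\alpha_0$ also depends on how close $a$ and $b$ are to collisions. The topological result is proved in the Appendix.

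We know of no earlier density theorem for the spatial problem with $N\ge3$ arbitrary masses, nor for a weak force with $N\geq 3$ arbitrary masses. The Newtonian exponent $\alpha=1$ is not covered by our results.

\section{Existence of a bi-hyperbolic solution}
This section proves the following theorem.

\begin{theorem}\label{one}
Let $d\ge3$ and assume $(H_1)$--$(H_3)$. For each $(a,b)\in(S^*\times S^*)\setminus\EE$, the system $(NB)$ has a bi-hyperbolic solution from $a$ to $b$.
\end{theorem}

We first show that few pairs are excluded.

\begin{proposition}\label{walls}
The set $\EE$ is closed in $S^*\times S^*$, and $\{b\mid(a,b)\in\EE\}$ has measure zero in $S^*$ for each $a$.
\end{proposition}

\begin{proof}
Let $Q$ be a billiard trajectory, fix $t_0$ and put $\Pi=\Pi_{Q(t_0)}$. Near $t_0$ the map $\Pi Q$ has a constant velocity $v$, so $Q^\perp=Q-\Pi Q$ is $\sigma$-Lipschitz with $\sigma^2=1-\|v\|^2$. By $(B_1)$, $\|Q^\perp\|^2$ is there a polynomial with second derivative $2\sigma^2$. It is nonnegative and vanishes at $t_0$, so $\|Q^\perp(t)\|=\sigma|t-t_0|$. Hence $Q^\perp$ is affine on each side of $t_0$. Thus $Q$ is a polygonal line of unit speed with isolated corners, and the direction $Q/\|Q\|$ moves with speed $\rho/(\rho^2+(t-t_*)^2)$.

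Let $(a_n,b_n)\in\EE$ converge to $(a,b)$. Rescale the corresponding trajectories $Q_n$ so that $\rho=1$ and $t_*=0$. A subsequence converges locally uniformly to some $Q$ satisfying $(B_1)$. For large $n$ we have $L(Q_n(t))\supset L(Q(t_0))$ on a fixed interval around $t_0$, so $\Pi_{Q(t_0)}Q_n$ is affine there and $(B_2)$ passes to the limit. The formula for the angular speed shows that the limit directions converge too. So $\EE$ is closed.

Now fix $a$, and let $(a,b)\in\EE$ with $b\ne a$. Since $Q(t)\in X$ for large $|t|$, there are finitely many corners $P_1,\dots,P_k$, and they are nonzero and not in $X$. Put $L_j=L(P_j)$. The successive velocities $v_0=a,v_1,\dots,v_k=b$ satisfy $v_j-v_{j-1}\perp L_j$. Therefore, for all $p_j\in L_j$,
$$\langle b,p_k\rangle=\langle a,p_1\rangle+\sum_{j<k}\langle v_j,p_{j+1}-p_j\rangle\le\langle a,p_1\rangle+\sum_{j<k}\|p_{j+1}-p_j\|\,,$$
with equality when $p_j=P_j$. Let $K$ be the closed set of unit vectors $w$ such that $\langle w,p_k\rangle$ is at most the right-hand side for all $p_j\in L_j$. It depends only on $a$ and the list $(L_1,\dots,L_k)$. We have $b\in K\subset\{w\mid\langle w-b,P_k\rangle\le0\}$, and $P_k$ is not parallel to $b\in X$. Hence $b$ is a point of $K$ which is not a density point of $K$ in the sphere. Such points form a null set, and there are countably many lists.
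\end{proof}

For an $H^1$ path $q$ in $X$ let
$$\ell(q)=\int\sqrt{1+2U(q)}\,\|q'\|\,,\qquad \Theta(q)=\int\Big\|\Big(\frac{q}{\|q\|}\Big)'\Big\|$$
be its length in the Jacobi metric and its angular length. By $(H_2)$, $\ell$ controls the variation of $\log|q_{ij}|$ where $|q_{ij}|\le1$. It also dominates the Euclidean length, so the Jacobi metric on $X$ is complete. Its geodesics are the reparametrized solutions of $(NB)$. Along a solution,
\begin{equation}\label{virial}
\ell(q)=\int\|\dot q\|^2dt\,,\qquad \frac{d}{dt}\langle q,\dot q\rangle=\|\dot q\|^2-W(q)\,,
\end{equation}
where $W=-\sum|q_{ij}|V'_{ij}(|q_{ij}|)\ge\kappa U$. In particular $\ell(q)$ is at least the duration of the solution. Put
$$U_0(q)=\sum_{i<j}\frac{\mu_{ij}}{|q_{ij}|}\,,\qquad\omega=U_0(a)+U_0(b)\,,\qquad\beta(r)=2r+\omega\log r\,.$$
In Sections 1 and 2, positive constants $c,C$ may depend on the masses, the potential, $a$ and $b$, but not on $r\ge1$. Each statement about paths ending near the direction $b$ has a counterpart, obtained by reversing time, for paths starting near the direction $-a$.

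\begin{lemma}\label{length}
\begin{description}
\item[(a)] A path $q$ from $-ra$ to $rb$ with $\min\|q\|=\rho$ has Euclidean length at least $2r+\rho(\Theta(q)-\pi)$.
\item[(b)] Let $\lambda\ge1$, and let $q:[0,s_1]\to X$ have unit Euclidean speed, with $\|q(0)\|\le\lambda$, $q(s_1)=rb$ and $s_1\le r+\lambda$. Then $\|q(s)-sb\|\le3\sqrt{\lambda s}$ for $s\ge\lambda$, and
$$\int_{s\ge3\lambda}\big(\sqrt{1+2U(q)}-1\big)\,ds\ge U_0(b)\log(r/\lambda)-C\,.$$
\item[(c)] If $\|z\|\ge1$, every path from $z$ to $rb$ has $\ell\ge r-\|z\|+U_0(b)\log(r/\|z\|)-C$.
\end{description}
\end{lemma}

\begin{proof}
(a) With $R=\|q\|$, the Cauchy--Schwarz inequality gives
$$\|q'\|\ge\sqrt{1-\rho^2/R^2}\,|R'|+\rho\,\|(q/R)'\|\,.$$
Integrate, and use $\int_\rho^r\sqrt{1-\rho^2/R^2}\,dR\ge r-\pi\rho/2$.

(b) We have $\int_0^{s_1}\|q'-b\|^2ds=2(s_1-r+\langle q(0),b\rangle)\le4\lambda$, which gives the first claim. So, for $s\ge\lambda$, all $|q_{ij}(s)|\le\sigma|b_{ij}|$ with $\sigma=s+C\sqrt{\lambda s}$. The $V_{ij}$ decrease, so by $(H_3)$
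$$\sqrt{1+2U(q(s))}-1\ge\sqrt{1+2U(\sigma b)}-1\ge\frac{U_0(b)}{s}-C\sqrt\lambda\,s^{-3/2}-Cs^{-1-\kappa}.$$
If $r\ge4\lambda$, then $s_1\ge 3r/4\ge 3\lambda$ and we integrate over $[3\lambda,3r/4]$. If $r<4\lambda$, the claim is trivial for $C$ large.

(c) Write the Euclidean length as $r-\|z\|+e$ with $e\ge0$. Apply (b) with $\lambda=\|z\|+e\le\|z\|(1+e)$, and note that $e-U_0(b)\log(1+e)$ is bounded below.
\end{proof}

Choose $\delta\in(0,1/4]$ such that $\|v-b\|\le\delta$ implies $|v_{ij}-b_{ij}|\le|b_{ij}|/4$ for all $i<j$, and likewise for $a$. For a large $R_0\ge4$, fixed in the next lemma, let
$$\CC(b)=\Big\{q\ \Big|\ \|q\|\ge R_0,\ \Big\|\frac q{\|q\|}-b\Big\|\le\delta\Big\}\subset X\,.$$

\begin{lemma}\label{cone}
If $R_0$ is large, every solution $q:[t_0,t_1]\to\CC(b)$ with $\|\dot q(t_1)-b\|\le\delta/2$ satisfies
$$\|\dot q(t)-\dot q(t_1)\|\le\frac{C}{\|q(t)\|}<\frac\delta2\,,\qquad\frac d{dt}\|q(t)\|\ge\frac12\,.$$
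\end{lemma}

\begin{proof}
On any interval $[t,t_1]$ where $\|\dot q-b\|\le\delta$ we have $\frac d{dt}\|q\|\ge\frac12$ and $\frac d{dt}|q_{ij}|\ge\frac12|b_{ij}|$. Hence $\|\nabla U\|\le C\sum|V'_{ij}|\le-C\frac d{dt}U$ there, and
$$\|\dot q(t)-\dot q(t_1)\|\le CU(q(t))\le C/\|q(t)\|$$
by $(H_3)$, with $C$ independent of $R_0$. If $R_0>2C/\delta$, this interval extends to $[t_0,t_1]$ by continuity.
\end{proof}

The minimax classes come from the next result, which is proved in the Appendix. Fix a base point $x_0\in S^*$.

\begin{proposition}\label{top}
Let $d\ge2$ and $\theta>0$. There are a finite complex $Z$ and a continuous map $f$ from $Z$ to the space of $H^1$ loops in $X$ based at $x_0$, such that $f$ is not homotopic to a map into $\{\Theta\le\theta\}$. For $d=2$ one can take $Z$ to be a point.
\end{proposition}

Let $\Lambda$ be the set of $H^1$ paths $w:[0,1]\to X$ from $-a$ to $b$. Choose paths $\sigma_-$ from $-a$ to $x_0$ and $\sigma_+$ from $x_0$ to $b$. Given $\theta\ge\pi$, take $f$ from Proposition \ref{top} for the number $\theta+\Theta(\sigma_-)+\Theta(\sigma_+)$. Let $\Gamma_\theta$ be the homotopy class of the concatenation $g_0=\sigma_-\cdot f\cdot\sigma_+:Z\to\Lambda$. Then
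\begin{equation}\label{link}
\max_Z\Theta\circ g>\theta\quad\mbox{ for all }g\in\Gamma_\theta\,,
\end{equation}
since $\sigma_-^{-1}\cdot g\cdot\sigma_+^{-1}$ is homotopic to $f$. Define
$$I_r(w)=\Big(\int_0^1(1+2U(rw))\,\|rw'\|^2\Big)^{1/2},\qquad c_\theta(r)=\inf_{g\in\Gamma_\theta}\max_Z I_r\circ g\,.$$
We have $I_r(w)\ge\ell(rw)$, with equality when $rw$ has constant speed in the Jacobi metric. The critical points of $I_r$ at positive levels correspond to geodesics $rw$ from $-ra$ to $rb$. As the metric is complete, the sublevel sets of $I_r$ are complete and the Palais--Smale condition holds.

By (\ref{link}) and Lemma \ref{length}(a), $c_\theta(r)\ge2r$. For an upper bound, extend the paths of $g_0$ radially to $-ra$ and $rb$. Run through the two new pieces at constant Jacobi speed, and divide $[0,1]$ in proportion to their Jacobi lengths and $\max I_1\circ g_0$. After division by $r$ this family belongs to $\Gamma_\theta$. Thus
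\begin{equation}\label{bounds}
2r\le c_\theta(r)\le\beta(r)+M_\theta\,,
\end{equation}
where
\begin{equation}\label{M}
M_\theta=\max_Z I_1\circ g_0+\int_1^\infty\Big|U(sa)+U(sb)-\frac\omega s\Big|\,ds<\infty\,.
\end{equation}

We select good values of $r$ by a version of Struwe's monotonicity trick \cite{St}.

\begin{lemma}\label{select}
There are $r_n\to\infty$ and solutions $q_n:[T_n^-,T_n^+]\to X$ from $-r_na$ to $r_nb$ such that
$$\ell(q_n)=c_\theta(r_n)\,,\qquad\dot q_n(T_n^-)\to a\,,\qquad\dot q_n(T_n^+)\to b\,.$$
\end{lemma}

\begin{proof}
The paths in a sublevel set of $I_r$ are bounded in $H^1$ and lie in a compact subset of $X$. On such a set $\partial_rI_r$ is bounded and equicontinuous in $r$, locally in $r$. Hence $c_\theta$ is locally Lipschitz.

Let $c_\theta$ be differentiable at $r>1$, and let $K$ be the compact set of critical points of $I_r$ at level $c_\theta(r)$. For small $h>0$ choose $g_h\in\Gamma_\theta$ with $\max I_{r-h}\circ g_h\le c_\theta(r-h)+h^2$. Then $\max I_r\circ g_h\le c_\theta(r)+O(h)$. On
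$$A_h=\{w\in g_h(Z)\mid I_r(w)\ge c_\theta(r)-h^2\}$$
we have $I_r-I_{r-h}\ge c_\theta(r)-c_\theta(r-h)-2h^2$, and so $\partial_rI_r\ge c_\theta'(r)-o(1)$.

Every neighborhood of $K$ meets $A_h$ for small $h$. Otherwise the deformation lemma would push $A_h$ below $c_\theta(r)$ without increasing $I_r$ anywhere, contrary to the definition of $c_\theta(r)$. Hence some $w\in K$ has $\partial_rI_r(w)\ge c'_\theta(r)$. For the corresponding solution $q:[T^-,T^+]\to X$, the first variation formula gives
$$\partial_rI_r(w)=\langle\dot q(T^-),a\rangle+\langle\dot q(T^+),b\rangle\,.$$
Since $c_\theta(r)\ge2r$, there are $r_n\to\infty$ with $c'_\theta(r_n)\ge2-1/n$. The speeds at the endpoints tend to $1$, and the lemma follows.
\end{proof}

Let $t_n^+$ be the least time with $q_n([t_n^+,T_n^+])\subset\CC(b)$, and let $t_n^-$ be the greatest time with $q_n([T_n^-,t_n^-])\subset\CC(-a)$. For large $n$, Lemma \ref{cone} shows that $\frac d{dt}\|q_n\|$ has opposite signs on these two intervals. So $t_n^-<t_n^+$, and the points $q_n(t_n^\pm)$ lie on the boundaries of the respective regions. By (\ref{bounds}) and Lemma \ref{length}(c), for $t'\le t_n^-$ and $t''\ge t_n^+$,
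\begin{equation}\label{inner}
\ell(q_n|_{[t',t'']})\le\|q_n(t')\|+\|q_n(t'')\|+C\log\big(\|q_n(t')\|\,\|q_n(t'')\|\big)+M_\theta\,.
\end{equation}

\begin{lemma}\label{compact}
If $(a,b)\notin\EE$, the sequences $\|q_n(t_n^\pm)\|$ are bounded.
\end{lemma}

\begin{proof}
Suppose that $\lambda_n=\max_\pm\|q_n(t_n^\pm)\|\to\infty$ along a subsequence. The two cases being symmetric, assume that $\lambda_n=\|q_n(t_n^+)\|$, and shift time so that $t_n^+=0$. Put $Q_n(t)=q_n(\lambda_nt)/\lambda_n$. Since $\lambda_n>R_0$,
\begin{equation}\label{side}
\|Q_n(0)\|=1\,,\qquad\|Q_n(0)-b\|=\delta\,.
\end{equation}
By Lemma \ref{cone}, $\dot q_n\to b$ uniformly on $[0,T_n^+]$. The component of $q_n$ orthogonal to $b$ has norm at least $c\lambda_n$ at time $0$ and vanishes at time $T_n^+$. Hence $T_n^+/\lambda_n\to\infty$. It follows that $r_n/\lambda_n\to\infty$, and then that $(t_n^--T_n^-)/\lambda_n\to\infty$.

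By (\ref{inner}), $\ell(q_n|_{[t_n^-,0]})=O(\lambda_n)$. So we may assume that $t_n^-/\lambda_n\to\tau\le0$ and, as $Q_n$ is bounded in $H^1_{loc}(\R)$, that $Q_n\to Q$ locally uniformly. Lemma \ref{cone} gives $\dot Q_n(t)\to b$ for $t>0$ and $\dot Q_n(t)\to a$ for $t<\tau$. Thus $Q$ is affine on these half-lines, with velocities $b$ and $a$.

For $T>|\tau|$, (\ref{virial}) and (\ref{inner}) yield
$$\limsup_{n\to\infty}\int_{-T}^TW(\lambda_nQ_n)\,dt\le\|Q(T)\|-\langle Q(T),b\rangle+\|Q(-T)\|+\langle Q(-T),a\rangle\,.$$
The right-hand side tends to $0$ as $T\to\infty$. Since $W\ge\kappa U\ge0$, both $W(\lambda_nQ_n)$ and $U(\lambda_nQ_n)$ tend to $0$ in $L^1_{loc}$. Therefore
$$\|\dot Q_n\|^2=1+2U\to1\,,\qquad\frac{d^2}{dt^2}\|Q_n\|^2=2+4U-2W\to2$$
in $L^1_{loc}$, and $Q$ satisfies $(B_1)$.

Next fix $t_0$ and put $\Pi=\Pi_{Q(t_0)}$. This projection annihilates the force between any two bodies that coincide in $Q(t_0)$. For $t$ near $t_0$, all other pairs are at distance at least $c\lambda_n$ in $\lambda_nQ_n(t)$. Hence
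$$\|\Pi\ddot Q_n\|=\lambda_n\|\Pi\nabla U(\lambda_nQ_n)\|\le CW(\lambda_nQ_n)\to0$$
in $L^1$ near $t_0$, which proves $(B_2)$.

Since $(a,b)\notin\EE$, we must have $\rho=0$ in $(B_1)$. Then $Q$ is $1$-Lipschitz with $\|Q(t)\|=|t-t_*|$, so $Q(t)=(t-t_*)b$ for $t\ge t_*$. As $\|Q\|$ increases on $[0,\infty)$ and $\|Q(0)\|=1$, we get $Q(0)=b$. This contradicts (\ref{side}).
\end{proof}

We can now finish the proof of Theorem \ref{one}. Shift time so that $t_n^+=0$. By Lemma \ref{compact} and (\ref{inner}), the arcs $q_n|_{[t_n^-,0]}$ have bounded Jacobi length, and they end in a compact part of $\CC(b)$. So they have bounded duration and stay in a compact subset of $X$. Also $T_n^\pm\to\pm\infty$. A subsequence of $(q_n)$ therefore converges in $C^2_{loc}$ to a solution $q:\R\to X$. By Lemmas \ref{cone} and \ref{select},
\begin{equation}\label{limit}
\|q(t)\|\ge t/2\,,\qquad\|\dot q(t)-b\|\le C/t\qquad(t>0)\,,
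\end{equation}
and similarly at $-\infty$. Hence $q$ is bi-hyperbolic from $a$ to $b$.\hfill$\square$

\section{Existence of infinitely many bi-hyperbolic solutions}
We now let $\theta$ grow. The next two lemmas hold for all $d\ge2$. The first shows that a large angular length forces a high level, uniformly in $r$.

\begin{lemma}\label{growth}
For each $M$ there is $C_M\ge\pi+1$, independent of $r$, with the following property. If a path $q$ from $-ra$ to $rb$ has $\ell(q)\le\beta(r)+M$ and $\Theta(q)\ge\pi+1$, then its Euclidean length is at most $2r+C_M$, and
$$\min\|q\|\le C_M\,,\qquad\Theta(q)\le C_M\,.$$
\end{lemma}

\begin{proof}
Let $2r+e$ be the Euclidean length and $\rho=\min\|q\|$. By Lemma \ref{length}(a), $\rho\le e$ and $\Theta(q)\le\pi+e/\rho$. Use Euclidean arclength $s$, with $\|q(0)\|=\rho$. Each half of $q$ has length at least $r-\rho$, hence at most $r+2e$. Lemma \ref{length}(b), applied to both halves with $\lambda=1+2e$, gives
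$$\ell(q)\ge\beta(r)+e-\omega\log(1+2e)-C+\int_{|s|\le3\lambda}\big(\sqrt{1+2U}-1\big)\,ds\,.$$
So $e$ and the Jacobi length of the arc $|s|\le3\lambda$ are bounded in terms of $M$.

This arc reaches a point of norm at least $1$: either it contains $rb$, or $\|q(3\lambda)\|\ge2\lambda$. By $(H_2)$, $U(z)\ge c\|z\|^{-2}$ for $\|z\|\le1$. Hence the Jacobi length of the arc is at least $c\log(1/\rho)$. This bounds $\rho$ from below, and so bounds $\Theta(q)$.
\end{proof}

The second lemma shows that only a bounded part of the level can be lost at the ends.

\begin{lemma}\label{ends}
For each $R$ there is $C_R$ such that every solution as in Lemma \ref{cone} with $\|q(t_0)\|\le R$ and $q(t_1)=rb$ satisfies
$$\ell(q)\le r+U_0(b)\log r+C_R\,.$$
\end{lemma}

\begin{proof}
Use $s=\langle q,b\rangle\ge3$ as the parameter, and write $q=sb+p(s)$. By Lemma \ref{cone} there is a bounded constant vector $v$ with $\|p'(s)-v\|\le C/s$. Thus $\|p(s)-sv\|\le C_R\log s$. Since $p(r)=0$, we get $\|v\|\le C_R(\log r)/r\le C_R(\log s)/s$. Enlarging $C_R$,
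$$\|p(s)\|\le C_R\log s\,,\qquad\|p'(s)\|\le C_R\,\frac{\log s}s\,.$$
By $(H_3)$, $U(q)\le U_0(b)/s+C_Rs^{-2}\log s+Cs^{-1-\kappa}$. Insert these bounds in $\ell(q)\le\int(1+U)(1+\|p'\|^2)\,ds$.
\end{proof}

We call solutions {\it geometrically distinct} if they are not time translates of each other. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge3$ and assume $(H_1)$--$(H_3)$. For every $a\in S^*$, the set of $b\in S^*$ with $(a,b)\notin\EE$ is open, dense and of full measure. For each such $b$, the system $(NB)$ has infinitely many geometrically distinct bi-hyperbolic solutions from $a$ to $b$.
\end{theorem}

\begin{proof}
The first claim follows from Proposition \ref{walls}.

To each bi-hyperbolic solution $q$ from $a$ to $b$ we attach a number $M(q)$. Choose $t'<t''$ such that $q(t)$ is interior to $\CC(-a)$ for $t\le t'$ and interior to $\CC(b)$ for $t\ge t''$. With $R=1+\|q(t')\|+\|q(t'')\|$, put
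$$M(q)=\ell(q|_{[t',t'']})+2C_R+1\,.$$
We make these choices so that time translates receive the same number.

Let $q^\theta$ be the solution obtained in Section 1 from $\Gamma_\theta$, as the limit of $q_n$, and let $t',t''$ be the times chosen for it. The convergence is locally uniform and the $t_n^\pm$ are bounded. So, for large $n$, $q_n$ lies in $\CC(-a)$ on $[T_n^-,t']$ and in $\CC(b)$ on $[t'',T_n^+]$. Lemma \ref{ends} gives
$$c_\theta(r_n)=\ell(q_n)\le\beta(r_n)+M(q^\theta)\,.$$
Given $M$, take $\theta=C_M$. By (\ref{link}) and Lemma \ref{growth}, $c_\theta(r)\ge\beta(r)+M$ for all $r$. Hence $M(q^\theta)\ge M$. Since $M$ is arbitrary, there are infinitely many geometrically distinct solutions.
\end{proof}

\section{Existence of bi-hyperbolic solutions for weak forces}
In this section we drop the Strong-Force condition.

\begin{theorem}\label{weak}
Fix $N\ge2$ and the masses, and let $V_{ij}(x)=m_im_jx^{-\alpha}$.
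\begin{description}
\item[(a)] Let $d=2$. There is $\alpha_0<2$ such that, for all $\alpha\in(\alpha_0,2)$ and all $a,b\in S^*$, there is a bi-hyperbolic solution from $a$ to $b$.
\item[(b)] Let $d\ge3$ and let $K\subset S^*\times S^*$ be compact. There is $\alpha_0<2$ such that, for all $\alpha\in(\alpha_0,2)$ and all $(a,b)\in K\setminus\EE$, there is a bi-hyperbolic solution from $a$ to $b$.
\end{description}
\end{theorem}

Let $3/2\le\alpha<2$ and $\epsilon_\alpha=2^{-1/(2-\alpha)}$. Take a smooth nonincreasing $\psi$ equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. From now on $U$ and $\ell$ refer to the modified potentials
$$m_im_j\big(x^{-\alpha}+\psi(x/\epsilon_\alpha)\,x^{-2}\big)\,,$$
which satisfy $(H_1)$--$(H_3)$ with $\omega=0$ and $W\ge U$. Put $\nu(q)=\min_{i<j}|q_{ij}|$. Since $x^{-\alpha}\ge\frac12x^{-2}$ on $[\epsilon_\alpha,1]$,
\begin{equation}\label{unif}
c\nu^{-2}\le U\le C\nu^{-2}\ \mbox{ if }\nu\le1\,,\qquad U\le C\nu^{-3/2}\ \mbox{ if }\nu\ge1\,.
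\end{equation}
In this section $c$ and $C$ do not depend on $\alpha$, $a$, $b$ or $r$. As $\epsilon_\alpha\to0$ when $\alpha\to2$, it suffices to find solutions of the modified problem along which $\nu$ has a uniform positive lower bound.

\begin{proof}[Proof of Theorem \ref{weak}(b)]
For $(a,b)\in K$ the paths $\sigma_\pm$ can be chosen bounded in $H^1$ and inside a compact subset of $X$. Then one map $f$ serves for $\theta=\pi$ and all of $K$. By (\ref{M}) and (\ref{unif}), $M_\pi$ is bounded independently of $\alpha$ and $(a,b)\in K$.

Let $q=\lim q_n$ be the solution of Section 1. The arcs of $q_n$ before time $-T$ and after time $T$ have lengths at least $r_n-\|q_n(\mp T)\|$. So (\ref{bounds}) and (\ref{virial}) give
$$\int_{-T}^TW(q)\,dt\le M_\pi+\big(\|q\|-\langle q,\dot q\rangle\big)(T)+\big(\|q\|+\langle q,\dot q\rangle\big)(-T)\,.$$
By (\ref{limit}), the angle between $q(T)$ and $\dot q(T)$ is $O(T^{-1}\log T)$. Since $\|\dot q\|\ge1$, the first bracket is at most $O(T^{-1}\log^2T)$, and so is the second. Hence $\int_\R U(q)\,dt\le M_\pi$.

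Where $\nu\le1$, (\ref{unif}) gives $|\dot\nu|/\nu\le C\|\dot q\|\sqrt U\le CU$. Since $\nu\to\infty$ at both ends, $\nu\ge e^{-CM_\pi}$ along $q$.
\end{proof}

For part (a) we need estimates that stay uniform as $a$ and $b$ approach collisions. Let $\dist$ be the distance in the Jacobi metric. The first lemma is in the spirit of Maderna's bounds on the minimal action \cite{Ma}.

\begin{lemma}\label{distance}
If $\nu(z),\nu(z')\ge\eta$, where $0<\eta\le1$, then
$$\dist(z,z')\le\|z-z'\|+C\|z-z'\|^{1/2}+C_\eta\,.$$
\end{lemma}

\begin{proof}
A ball in $E$ cannot be covered by $N(N-1)/2$ slabs whose widths are a small enough fraction of its radius. This has two consequences for each $s>0$.

First, within Euclidean distance $Cs$ of any point there is a point with $\nu\ge2s$.

Second, two points $y,y'$ with $\nu\ge s$ are joined by a path with $\nu\ge cs$ and Euclidean length at most $\|y-y'\|+Cs$. Indeed, choose unit vectors $n_{ij}\perp y'_{ij}-y_{ij}$ in $\R^d$. Choose $w\in E$ with $|w_{ij}|\le s/2$ and $|n_{ij}\cdot(y_{ij}+w_{ij})|\ge cs$ for all $i<j$. Then use the polygon $y,\ y+w,\ y'+w,\ y'$.

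Let $L=\|z-z'\|$ and take $s=2^k\eta$ with $1+\sqrt L\le s<2(1+\sqrt L)$. Apply the two facts at the scales $\eta,2\eta,\dots,s/2$. This moves $z$ and $z'$ by at most $Cs$ to points with $\nu\ge s$, and by (\ref{unif}) it costs Jacobi length at most $Cs+C_\eta$. Join the new points by the second fact, at cost at most $(L+Cs)(1+C/s)$.
\end{proof}

Fix $\eta_1\le\min(1,\nu(x_0))$, independent of $\alpha$, such that $\sqrt{1+2U}\ge20$ where $\nu\le\eta_1$. Call a point {\it wide} if $\nu\ge\eta_1$. An {\it excursion} of a path with wide endpoints is a maximal open subarc without wide points.

\begin{lemma}\label{deep}
For each $B\ge0$ there is $\eta(B)>0$ such that $\nu\ge\eta(B)$ on every path between wide points $z,z'$ with $\ell\le\dist(z,z')+B$.
\end{lemma}

\begin{proof}
Every subarc is also within $B$ of being minimal. By Lemma \ref{distance}, an excursion of Euclidean length $L$ and Jacobi length $l$ satisfies $20L\le l\le2L+C+B$. So $l\le2(C+B)$. By (\ref{unif}), $l$ controls the variation of $\log\nu$ along the excursion.
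\end{proof}

\begin{lemma}\label{angle}
Let $q:[0,s_1]\to X$ have unit Euclidean speed. Suppose that, for some $\rho,B\ge1$ and all $s$,
$$\|q(s)\|\ge(\rho+s)/B\,,\qquad s+\|q(0)\|-\|q(s)\|\le B(\rho+\sqrt s)\,.$$
Then $\Theta(q)$ is bounded in terms of $B$ alone.
\end{lemma}

\begin{proof}
With $R=\|q\|$ we have $R^2\|(q/R)'\|^2=1-(R')^2\le2(1-R')$. The integral of this over $[0,s]$ is at most $2B(\rho+\sqrt s)$. By the Cauchy--Schwarz inequality, the arc $2^j\rho\le\rho+s\le2^{j+1}\rho$ contributes at most $CB^{3/2}2^{-j/4}$ to $\Theta$. Sum over $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}(a)]
Write $D=\dist(x_0,\cdot)$, and take $r$ so large that $-ra$ and $rb$ are wide. Let $\gamma_-$ be a shortest Jacobi geodesic from $-ra$ to $x_0$, and $\gamma_+$ one from $x_0$ to $rb$. By Lemma \ref{deep}, $\nu\ge\eta(0)$ on both, so their norms are bounded below. If $s$ is Euclidean arclength measured from $x_0$, Lemma \ref{distance} gives
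$$s\le\|\gamma_\pm(s)\|+C\|\gamma_\pm(s)\|^{1/2}+C\,.$$
Hence Lemma \ref{angle} applies with $\rho=1$, and $\Theta(\gamma_\pm)\le C$.

Let $f$ be a loop at $x_0$, to be chosen later. By (\ref{unif}), $\ell(f)$ is bounded independently of $\alpha$. Let $q_r$ be a shortest geodesic in the homotopy class of $\gamma_-\cdot f\cdot\gamma_+$. Then
\begin{equation}\label{total}
\ell(q_r)\le D(-ra)+D(rb)+\ell(f)\,.
\end{equation}
By the triangle inequality, the subarc between two points $z',z''$ of $q_r$ has Jacobi length at most $D(z')+D(z'')+\ell(f)$. Let $z$ be a wide point of $q_r$ of least norm, and put $\rho=\|z\|$.

We claim that there are $R_f$ depending on $f$, and $\theta_0$ independent of $f$, such that
\begin{equation}\label{claim}
\rho\ge R_f\ \Longrightarrow\ \Theta(q_r)\le\theta_0\,.
\end{equation}
Indeed, if $R_f\geq1$ is large and $\rho\ge R_f$, Lemma \ref{distance} bounds the Jacobi length between wide points $z',z''$ of $q_r$ by
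$$\|z'\|+\|z''\|+C\big(\|z'\|^{1/2}+\|z''\|^{1/2}\big)\le2(\|z'\|+\|z''\|)\,,$$
with $C$ independent of $f$. Parametrize either half of $q_r$ by Euclidean arclength $s$ from $z$. At wide points we obtain
$$\|q_r(s)\|\ge(\rho+s)/5\,,\qquad s+\rho-\|q_r(s)\|\le2\rho+C\sqrt{\rho+s}\,.$$
An excursion $(s',s'')$ of Euclidean length $L$ has $20L\le2(2\|q_r(s')\|+L)$. Hence $L\le\|q_r(s')\|/4\le(\rho+s')/4$. Also $s-\|q_r(s)\|$ is nondecreasing. So both inequalities hold for all $s$, with worse constants that are still independent of $f$. Lemma \ref{angle} now gives (\ref{claim}).

Enlarge $\theta_0$ so that $\theta_0\ge\pi+1$ and $\theta_0\ge\Theta(\gamma_\pm)$. By Proposition \ref{top}, choose $f$ not homotopic to any loop with $\Theta\le3\theta_0$. Then $\Theta(q_r)>\theta_0$, so $\rho<R_f$ and $D(z)\le C$. By (\ref{total}), each of the two arcs into which $z$ divides $q_r$ is within $2D(z)+\ell(f)\le C$ of being minimal. Lemma \ref{deep} gives $\nu\ge\eta$ on $q_r$, with $\eta>0$ depending only on the masses. Choose $\alpha_0$ so that $2\epsilon_\alpha<\eta$ for $\alpha_0<\alpha<2$. Then $q_r$, reparametrized by time, solves the unmodified problem.

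Finally fix $\alpha,a,b$ and let $r\to\infty$. By (\ref{total}) and comparison with radial paths, $\ell(q_r)-2r$ is bounded above. So Lemma \ref{growth} applies. Measure signed arclength $s$ from a point of $q_r$ of least norm. By Lemma \ref{length}(b) there is $\lambda$, independent of $r$, with $\|q_r(0)\|\le\lambda$ and
$$\|q_r(s)-sb\|\le3\sqrt{\lambda s}\ \ (s\ge\lambda)\,,\qquad\|q_r(s)-sa\|\le3\sqrt{\lambda|s|}\ \ (s\le-\lambda)\,.$$
As $\nu\ge\eta$, the speeds of the solutions lie between $1$ and $C$. A subsequence converges to a collision-free solution $q$ on $\R$ that satisfies the same estimates. Along it $\|\nabla U\|=O(|t|^{-1-\alpha})$, so $\dot q$ has limits at $\pm\infty$. They are unit vectors, and the estimates identify them as $a$ and $b$.
\end{proof}

\section{Appendix}
Here we prove Proposition \ref{top}. Let $\Omega$ be the space of continuous loops in $X$ based at $x_0$. Let $F_n$ be the configuration space of $n$ ordered points in $\R^d$, so that $X\simeq F_N$, and put
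$$p_n(z)=\prod_{j=1}^{n-1}\frac1{1-jz}\,,\qquad z_0=\frac1{N-1}\,.$$
We use the following known facts.
\begin{itemize}
\item[$(i)$] For $d\ge3$, $\Omega F_n\simeq\prod_{j=1}^{n-1}\Omega\big(\bigvee_jS^{d-1}\big)$. Its rational Poincar\'e series is $p_n(z)$, where $z^k$ marks degree $k(d-2)$; see \cite{CG}.
\item[$(ii)$] The rational cohomology of the loop space of a simply connected finite complex is the free graded-commutative algebra on the dual of its rational homotopy Lie algebra. For a wedge of $j$ spheres $S^{d-1}$, this Lie algebra is free on $j$ generators of degree $d-2$, and its enveloping algebra is the tensor algebra; see \cite{FHT}.
\item[$(iii)$] For a finitely generated group $G$, let $\mathcal P_k(G)$ be the space of functions $G\to\Q$ whose linear extensions vanish on the $(k+1)$-st power of the augmentation ideal. Their union is the coordinate ring of the Malcev completion, and so is an integral domain; see \cite[Appendix A]{Qu}. For $d=2$ and $G=\pi_1(F_n)$ one has $\sum_k\dim(\mathcal P_k/\mathcal P_{k-1})z^k=p_n(z)$; see \cite{Ko}.
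\end{itemize}
The proof rests on the fact that $p_N$ has a pole at $z_0$, while $p_n(z_0)<\infty$ for $n<N$.

\begin{proof}[Proof of Proposition \ref{top}]
For a proper nonempty set $A\subset\{1,\dots,N\}$ and $e\in\R^d$, consider the open convex cone
$$O=\{q\in E\mid q_{ij}\cdot e>0\mbox{ for all }i\in A,\ j\notin A\}\,.$$
Finitely many nonempty cones of this form cover $E\setminus\{0\}$; fix such a family. Once the internal configurations of $A$ and of its complement are given, the vector between their centers of mass ranges over a half-space. Hence
\begin{equation}\label{split}
O\cap X\simeq F_{|A|}\times F_{N-|A|}\,.
\end{equation}
The space $X$ is a finite union of open convex sets: for each pair $i<j$, prescribe the sign of one coordinate of $q_{ij}$.

Choose an integer $J$ such that each curve of length at most $(1+\theta)/J$ on the unit sphere lies in one of our cones. Given cones $O_1,\dots,O_J$ and convex sets $K_1,\dots,K_{J-1}$ from the two finite families, consider the open set
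$$\UU=\Big\{q\in\Omega\ \Big|\ q\big([\tfrac{j-1}J,\tfrac jJ]\big)\subset O_j\ (j\le J),\ \ q(\tfrac jJ)\in K_j\ (j<J)\Big\}\,.$$
Let $\UU_1,\dots,\UU_m$ be the nonempty sets of this form. Evaluation at the times $j/J$ is a fibration of $\UU$ over the convex set $\prod_{j<J}(K_j\cap O_j\cap O_{j+1})$. Its fiber is a product of path spaces, so
\begin{equation}\label{cell}
\UU\simeq\prod_{j=1}^J\Omega(O_j\cap X)\,.
\end{equation}

For an $H^1$ loop $q$ put $\tau_q(t)=\big(t+\Theta(q|_{[0,t]})\big)/(1+\Theta(q))$. This homeomorphism of $[0,1]$ depends continuously on $q$. The map $q\mapsto q\circ\tau_q^{-1}\in\Omega$ is homotopic to the inclusion, by linear interpolation of the parametrizations. By the choice of $J$, it sends $\{\Theta\le\theta\}$ into $\UU_1\cup\dots\cup\UU_m$. The inclusion of the $H^1$ loops in $\Omega$ is a homotopy equivalence. So it suffices to find $f:Z\to\Omega$ which cannot be deformed into this union.
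\medskip

\noindent\underline{Case 1}: $d\ge3$. Let $P\subset H^*(\Omega;\Q)$ be the polynomial algebra on the generators of even degree. We claim that its Poincar\'e series diverges at $z_0$.

For $N=2$ this holds because $z_0=1$ and $P$ has one generator. For $N\ge3$, let $l_k$ be the dimension in degree $k(d-2)$ of the free graded Lie algebra on $N-1$ generators of degree $d-2$. By $(i)$ and $(ii)$, convergence would give $\sum_{k\ \rm even}l_kz_0^k<\infty$. Since $l_{k+1}\le(N-1)l_k$, we would get $\sum_kl_kz_0^k<\infty$. The Poincar\'e--Birkhoff--Witt theorem would then give
$$\sum_k(N-1)^kz_0^k\le\prod_k(1-z_0^k)^{-l_k}<\infty\,,$$
which is false.

By (\ref{split}), (\ref{cell}) and $(i)$, the Poincar\'e series of each $\UU_i$ is a finite product of series $p_n$ with $n<N$. It converges at $z_0$. Hence some nonzero homogeneous $u_i\in P$ restricts to zero on $\UU_i$, and so lifts to $H^*(\Omega,\UU_i;\Q)$. The cup product $u=u_1\cdots u_m$ then vanishes on $\UU_1\cup\dots\cup\UU_m$, and $u\ne0$ because $P$ is a domain. Choose a map $f$ from a finite complex with $f^*u\ne0$.
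\medskip

\noindent\underline{Case 2}: $d=2$. Let $G=\pi_1(X,x_0)$. Fix $i$ and put $H=\prod_j\pi_1(O_j\cap X)$, using the cones that define $\UU_i$. By the fibration above, the homotopy classes of the loops in $\UU_i$ form the image of a map
$$\Phi:H\to G\,,\qquad\Phi(h_1,\dots,h_J)=\phi_1(h_1)\cdots\phi_J(h_J)\,g\,,$$
where the $\phi_j$ are homomorphisms and $g\in G$.

The $k$-th power of the augmentation ideal of $H$ is the sum of the tensor products of powers of the augmentation ideals of its factors, with exponents adding up to $k$. Thus composition with $\Phi$ maps $\mathcal P_k(G)$ to $\mathcal P_k(H)$. If it were injective for all $k$, then by (\ref{split}) and $(iii)$ the function $p_N$ would be bounded on $(0,z_0)$ by a finite product of functions $p_n$ with $n<N$. This is false.

So some nonzero $u_i\in\bigcup_k\mathcal P_k(G)$ vanishes on $\Phi(H)$. The product $u_1\cdots u_m$ is nonzero by $(iii)$. Choose a loop $f$ on whose class it does not vanish.
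\end{proof}

\end{document}
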